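# A short proof of local well-posedness for the periodic Schrödinger–KdV system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arbieto, Corcho and Matheus proved that the periodic Schrödinger–KdV system is locally well-posed in $H^k\times H^s$ for $s\ge0$, $-\frac12\le k-s\le\frac32$ and $1+s\le4k$. We give a short, self-contained proof in this whole range, including its boundary. One bilinear estimate handles all three quadratic terms. Its only hypothesis on the symbol is a pointwise bound by the square root of the resonance function. We also treat the mean of the long wave, for which the original statement needs a correction.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$, consider

$$
iu_t+u_{xx}=\alpha uv+\beta|u|^2u,\qquad
v_t+v_{xxx}+\tfrac12(v^2)_x=\gamma(|u|^2)_x, \tag{1}
$$

where $u$ is complex, $v$ is real, and $\alpha,\beta,\gamma\in\mathbb R$. The data $z_0=(u_0,v_0)$ lie in $\mathcal H=H^k\times H^s$, and throughout

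$$
s\ge0,\qquad -\tfrac12\le k-s\le\tfrac32,\qquad 1+s\le4k. \tag{2}
$$

A *solution* on an interval $I$ is a distributional solution $z=(u,v)\in C(I;\mathcal H)$. Since $k\ge\frac14$, we have $H^k\subset L^4$, so all products in (1) lie in $C(I;L^1)$. Thus (1) is equivalent to Duhamel's formula for each spatial Fourier coefficient.

### Spaces and statement

Write $\langle x\rangle=1+|x|$, and let $\hat f(n,\tau)$ be the space-time Fourier transform. For $\phi:\mathbb Z\to\mathbb R$, put $\sigma=\tau-\phi(n)$ and define

$$
\begin{aligned}
\|f\|_{\phi,b}&=\|\langle\sigma\rangle^b\hat f\|_{\ell^2_nL^2_\tau},\\
\|f\|_{X_\phi}&=\|f\|_{\phi,1/2}+\|\hat f\|_{\ell^2_nL^1_\tau},\\
\|f\|_{Z_\phi}&=\|f\|_{\phi,-1/2}+\|\langle\sigma\rangle^{-1}\hat f\|_{\ell^2_nL^1_\tau}.
\end{aligned}
$$

These norms depend only on $|\hat f|$ and are monotone in it. Fourier inversion gives $X_\phi\subset C_b(\mathbb R;L^2)$, uniformly in $\phi$. A superscript, as in $X^s_\phi$, denotes an additional weight $\langle n\rangle^s$. Set

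$$
a_\mu(n)=n^3-\mu n,\qquad
\mathcal X_\mu=X^k_{-n^2}\times X^s_{a_\mu},\qquad
\mathcal Z_\mu=Z^k_{-n^2}\times Z^s_{a_\mu},
$$

with real second components. The space $\mathcal X_0$ is the space $\widetilde X^k\times\widetilde Y^s$ of [1].

Fix a real $\psi\in C_c^\infty(\mathbb R)$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For any function $\eta$ of time, write $\eta_r(t)=\eta(t/r)$.

**Theorem.** Assume (2), and let $B_R$ be the ball of radius $R$ in $\mathcal H$. For every $R>0$ there is $T=T(R)>0$ with the following properties.

**(a) Existence.** If $z_0\in B_R$ and $v_0$ has mean $\mu$, there is $z\in\mathcal X_\mu\subset C(\mathbb R;\mathcal H)$ that solves (1) on $[-T,T]$ with $z(0)=z_0$. Also $\psi_rz\in\mathcal X_\mu$ for every $r>0$.

**(b) Uniqueness.** On any interval $[0,T']$, at most one solution with given data is the restriction of an element of $\bigcup_{\nu\in\mathbb R}\mathcal X_\nu$.

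**(c) Dependence on the data.** The solution map $B_R\to C([0,T];\mathcal H)$ is continuous. On the data for which $v_0$ has a prescribed mean it is Lipschitz, with a constant independent of that mean.

This is the main theorem of Arbieto, Corcho and Matheus [1, Theorem 1.1], with the role of the mean made explicit. Their proof passes to mean-zero data [1, Remark 4.2], and for such data the theorem above contains their statement verbatim.

For general data, [1] asserts membership in $\mathcal X_0$ and local Lipschitz dependence without fixing the mean. Read literally, both assertions are false, already when $u=0$. We prove this in Section 6, so the formulations in (a) and (c) are necessary corrections. Fixing the mean is familiar for KdV [9]. The drift $\mu n$ can also affect the resonances of a coupled system [8], so we carry it through the proof.

### Previous work

The method of these spaces and the periodic $L^4$ estimates are due to Bourgain [2]. For the $\ell^2L^1$ norms, see also [3, 4]. The only earlier proof of the theorem that I know is the one in [1]. The later global result of Matheus [6] quotes its bilinear estimates.

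That proof treats $uv$, $(|u|^2)_x$ and $(v^2)_x$ separately. For the two coupling terms, the $L^2$ part of the $Z$ norm takes three calculus lemmas and six multiplier estimates. The $\ell^2L^1$ part takes a further decomposition by frequency and modulation. Following Colliander, Keel, Staffilani, Takaoka and Tao [3], each of the three terms then needs its own lemma on the measure of a neighbourhood of the values of its resonance function.

### What is new

1. **The $\ell^2L^1$ estimate needs no information on the distribution of resonance values.** By positivity (Lemma 4), it follows from the same short-time gain that makes the Picard map a contraction.
2. **One estimate covers all quadratic terms.** This is Proposition 5, whose proof has no frequency cases.
3. **The system itself enters only through pointwise inequalities.** For the coupling terms, the four conditions in (2) are the four entries of a $2\times2$ table.

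The other ingredients are standard, and we prove them too. Combining the resonance identity with Hölder's inequality and the $L^4$ estimate is the known route to the $L^2$ part for KdV [2], [7, §6], and it is used in parts of [1]. Lemma 4 is in the spirit of Wiener's classical argument for functions with nonnegative Fourier coefficients. The proof of the theorem uses no outside result on dispersive equations.

## 2. Three standard lemmas

Call $\phi$ *admissible* if it is $n^2$, $-n^2$, or $a_\mu$ for some $\mu\in\mathbb R$. In Sections 2 and 3, constants are independent of the phases. Unless indicated otherwise, Lebesgue norms of functions of $(t,x)$ are over $\mathbb R\times\mathbb T$.

The first lemma is a non-sharp form of Bourgain's estimates. We prove it by the Cauchy–Schwarz method of [5].

**Lemma 1.** If $\phi$ is admissible, then

$$
\|f\|_{L^4}\lesssim\|f\|_{\phi,2/5},\qquad \|F\|_{Z_\phi}\lesssim\|F\|_{L^{4/3}}.
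$$

*Proof.* Splitting $f$ in two, assume that its spatial frequencies lie in $E=\{n\ge0\}$ or in $E=\{n<0\}$. Plancherel and Cauchy–Schwarz give

$$
\|f^2\|_{L^2}^2\lesssim\|f\|_{\phi,2/5}^4\,
\sup_{n,\tau}\sum_{l:\ l,\,n-l\in E}\int\frac{d\lambda}{\langle\lambda\rangle^{4/5}\langle Q(l)-\lambda\rangle^{4/5}},
$$

where $Q(l)=\tau-\phi(l)-\phi(n-l)$. The integral is $O(1)$ by Cauchy–Schwarz and $O(|Q(l)|^{-3/5})$ by scaling. Hence it is $O(\langle Q(l)\rangle^{-3/5})$.

If $n=0$, the sum has at most one term. Otherwise $Q$ is a quadratic polynomial with leading coefficient $\pm2$ or $-3n$. If $x_1,x_2$ are the real parts of its roots, then $|Q(l)|\ge\min_j|l-x_j|^2$. The sum is therefore at most $C\sum_{j,l}\langle l-x_j\rangle^{-6/5}\lesssim1$.

Finally, Cauchy–Schwarz in $\tau$ and the dual of the first estimate give $\|F\|_{Z_\phi}\lesssim\|F\|_{\phi,-2/5}\lesssim\|F\|_{L^{4/3}}$. ∎

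**Lemma 2.** For any $\phi$, any Schwartz function $\eta$ and any $r>0$,

$$
\|\eta_rf\|_{X_\phi}\lesssim_\eta\|f\|_{X_\phi},\qquad
\|\eta_rf\|_{\phi,2/5}\lesssim_\eta r^{1/10}\|f\|_{X_\phi}.
$$

*Proof.* Since $\langle\sigma+\lambda\rangle^{1/2}\le\langle\sigma\rangle^{1/2}+|\lambda|^{1/2}$, Young's inequality in $\tau$ gives

$$
\|\eta_rf\|_{X_\phi}\lesssim
\|\widehat{\eta_r}\|_{L^1}\|f\|_{X_\phi}
+\big\||\lambda|^{1/2}\widehat{\eta_r}\big\|_{L^2}\|\hat f\|_{\ell^2L^1}.
$$

Both norms of $\widehat{\eta_r}(\lambda)=r\hat\eta(r\lambda)$ are independent of $r$. This proves the first estimate.

Next, $\|\eta_rf\|_{\phi,0}\lesssim r^{1/2}\|f\|_{L^\infty_tL^2_x}\lesssim r^{1/2}\|f\|_{X_\phi}$. The second estimate follows from Hölder's inequality $\|\cdot\|_{\phi,2/5}\le\|\cdot\|_{\phi,0}^{1/5}\|\cdot\|_{\phi,1/2}^{4/5}$. ∎

Let $S_\phi(t)$ be the spatial Fourier multiplier $e^{it\phi(n)}$.

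**Lemma 3.** Let $f_0\in L^2(\mathbb T)$, and let $F\in Z_\phi$ have spatial Fourier coefficients in $C_c(\mathbb R)$. Then

$$
\Big\|\psi(t)\Big(S_\phi(t)f_0+\int_0^tS_\phi(t-t')F(t')\,dt'\Big)\Big\|_{X_\phi}
\lesssim\|f_0\|_{L^2}+\|F\|_{Z_\phi}.
$$

*Proof.* Conjugating by $S_\phi$, assume $\phi=0$. Define $G$ by $\hat G=\hat F/(1+i\tau)$. Then $F=G_t+G$ and $\|G\|_{X_\phi}\sim\|F\|_{Z_\phi}$. The function to be estimated equals

$$
\psi G+\psi\Big(f_0-G(0)+\int_0^tG(t')\,dt'\Big).
$$

Lemma 2 bounds the first term. The second has $H^1_tL^2_x$ norm at most $C(\|f_0\|_{L^2}+\|G\|_{L^\infty_tL^2_x})$. For $\phi=0$, Cauchy–Schwarz gives $H^1_tL^2_x\subset X_\phi$. ∎

## 3. One bilinear estimate

Cauchy–Schwarz fails by a logarithm to bound $\|\langle\sigma\rangle^{-1/2}\hat W\|_{\ell^2L^1}$ by $\|W\|_{L^2}$. The next lemma shows that, when $\hat W\ge0$, any power decay of the $L^2$ mass of $W$ near $t=0$ removes this loss.

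**Lemma 4.** Let $g(t)=e^{-t^2}$. If $W\in L^2$ and $\hat W\ge0$, then for any $\phi$,

$$
\big\|\langle\tau-\phi(n)\rangle^{-1/2}\hat W\big\|_{\ell^2L^1}
\lesssim\sum_{r=1,\frac12,\frac14,\dots}\|g_rW\|_{L^2}.
$$

*Proof.* Let $I_{n,r}=\{\tau:|\tau-\phi(n)|\le1/r\}$. The function $\widehat{g_r}$ is positive, and $\widehat{g_r}\gtrsim r$ on $[-2/r,2/r]$. Since $\hat W\ge0$,

$$
\widehat{g_rW}(n,\tau)\gtrsim r\int_{I_{n,r}}\hat W(n,\tau')\,d\tau'
\qquad\text{for }\tau\in I_{n,r}.
$$

Taking the $L^2$ norm over $I_{n,r}$, which has length $2/r$, gives

$$
r^{1/2}\int_{I_{n,r}}\hat W(n,\tau')\,d\tau'\lesssim\|\widehat{g_rW}(n,\cdot)\|_{L^2_\tau}.
$$

Now $\langle\tau-\phi(n)\rangle^{-1/2}\lesssim\sum_r r^{1/2}\mathbf 1_{I_{n,r}}(\tau)$. Sum over $r$, then apply the triangle inequality in $\ell^2_n$ and Plancherel. ∎

**Proposition 5.** Let $\phi_0,\phi_1,\phi_2$ be admissible, and put

$$
\Omega(n_1,n_2)=\phi_1(n_1)+\phi_2(n_2)-\phi_0(n_1+n_2).
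$$

Suppose that $|m(n_1,n_2)|\le\langle\Omega(n_1,n_2)\rangle^{1/2}$, and define $\Lambda$ by

$$
\widehat{\Lambda(f,h)}(n,\tau)=\sum_{n_1+n_2=n}m(n_1,n_2)\int\hat f(n_1,\tau_1)\,\hat h(n_2,\tau-\tau_1)\,d\tau_1.
$$

Then

$$
\|\Lambda(f,h)\|_{Z_{\phi_0}}\lesssim
\|f\|_{X_{\phi_1}}\|h\|_{\phi_2,2/5}+\|f\|_{\phi_1,2/5}\|h\|_{X_{\phi_2}}.
$$

*Proof.* We may assume $m,\hat f,\hat h\ge0$. Let $M_j$ be the space-time multiplier $\langle\tau-\phi_j(n)\rangle^{1/2}$. When $n=n_1+n_2$ and $\tau=\tau_1+\tau_2$,

$$
\Omega=(\tau-\phi_0(n))-(\tau_1-\phi_1(n_1))-(\tau_2-\phi_2(n_2))=:\sigma_0-\sigma_1-\sigma_2.
$$

Hence $m\le\sum_j\langle\sigma_j\rangle^{1/2}$, and monotonicity of the norm gives

$$
\|\Lambda(f,h)\|_{Z_{\phi_0}}\lesssim
\|M_0(fh)\|_{Z_{\phi_0}}+\|(M_1f)h\|_{Z_{\phi_0}}+\|f\,M_2h\|_{Z_{\phi_0}}.
$$

By Lemma 1 and Hölder's inequality,

$$
\|(M_1f)h\|_{Z_{\phi_0}}\lesssim\|M_1f\|_{L^2}\|h\|_{L^4}\lesssim\|f\|_{X_{\phi_1}}\|h\|_{\phi_2,2/5}.
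$$

The third term is symmetric. For the first, apply Lemma 4 to $W=fh$, and then Lemmas 1 and 2:

$$
\begin{aligned}
\|M_0(fh)\|_{Z_{\phi_0}}
&\lesssim\|fh\|_{L^2}+\sum_r\|g_rfh\|_{L^2}\\
&\le\Big(\|f\|_{L^4}+\sum_r\|g_rf\|_{L^4}\Big)\|h\|_{L^4}\\
&\lesssim\Big(1+\sum_r r^{1/10}\Big)\|f\|_{X_{\phi_1}}\|h\|_{\phi_2,2/5}.
\end{aligned}
$$

The sum over $r=1,\frac12,\frac14,\dots$ converges. ∎

## 4. The nonlinear terms

Let $Pv$ denote $v$ minus its spatial mean. If that mean is $\mu$, then $\frac12(v^2)_x=\mu v_x+\frac12((Pv)^2)_x$. We therefore consider

$$
\partial_t(u,v)=(iu_{xx},\,-v_{xxx}-\mu v_x)+\mathcal N(u,v), \tag{3}
$$

where

$$
\mathcal N(u,v)=\Big(-i\alpha uv-i\beta|u|^2u,\ \ \gamma(|u|^2)_x-\tfrac12((Pv)^2)_x\Big).
$$

Both (1) and (3) conserve the mean of $v$. They are thus equivalent when $\mu$ is the mean of $v_0$.

Fix $K\ge1$ and $|\mu|,|\nu|\le K$. We estimate $\mathcal N$ from $\mathcal X_\nu$ to $\mathcal Z_\mu$, with constants depending only on $K,k,s,\alpha,\beta,\gamma$. The case $\nu\ne\mu$ serves only to obtain the larger uniqueness class in (b).

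For each quadratic term, we absorb the Sobolev weights into the symbol and check that $|m|\lesssim\langle\Omega\rangle^{1/2}$. We use $\langle x+y\rangle\le\langle x\rangle\langle y\rangle$, and the fact that complex conjugation is an isometry from $X^k_{-n^2}$ to $X^k_{n^2}$.

### The two coupling terms

Let $p,q$ be the Schrödinger frequencies and $n=p-q$ the KdV frequency. Put

$$
\omega_\mu=p^2-q^2+a_\mu(n)=n(n^2-\mu+p+q).
$$

For $uv$, the input frequencies are $q,n$ and the output frequency is $p$. Thus $\Omega=-q^2+a_\nu(n)+p^2=\omega_\nu$.

For $(u_1\overline{u_2})_x$, the input frequencies are $p,-q$ and the output frequency is $n$. Thus $\Omega=-p^2+q^2-a_\mu(n)=-\omega_\mu$.

In both cases, at least one of the following holds:

$$
\text{(A)}\quad\langle\Omega\rangle\gtrsim\langle n\rangle^3,
\qquad\qquad
\text{(B)}\quad\langle p\rangle\sim\langle q\rangle\sim\langle n\rangle^2.
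$$

It suffices to check this for $\omega_\mu=nd$, where $d=n^2-\mu+p+q$. If $|d|\ge n^2/2$, then (A) holds. It also holds if $n^2<4(K+|n|)$, because $n$ is then bounded. In the remaining case,

$$
2p+n^2=d+\mu+n\qquad\text{and}\qquad 2q+n^2=d+\mu-n
$$

both have modulus at most $\frac34n^2$, which gives (B).

The symbols are bounded as follows.

| Term | Modulus of the symbol | Case (A) | Case (B) |
|---|---|---|---|
| $uv$ | $\dfrac{\langle p\rangle^k}{\langle q\rangle^k\langle n\rangle^s}$ | $\le\langle n\rangle^{k-s}\le\langle n\rangle^{3/2}$ | $\lesssim\langle n\rangle^{-s}\le1$ |
| $(u_1\overline{u_2})_x$ | $\dfrac{\lvert n\rvert\langle n\rangle^s}{\langle p\rangle^k\langle q\rangle^k}$ | $\le\langle n\rangle^{1+s-k}\le\langle n\rangle^{3/2}$ | $\lesssim\langle n\rangle^{1+s-4k}\le1$ |

The final inequalities in these four entries are exactly the four conditions in (2). Every entry gives $|m|\lesssim\langle\Omega\rangle^{1/2}$.

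### The KdV term

For $(Pv_1\,Pv_2)_x$, the symbol vanishes unless $n_1n_2\ne0$. In that case $n=n_1+n_2$ satisfies $|n|\le2|n_1n_2|$, so

$$
|\Omega|=|3nn_1n_2+(\nu-\mu)n|\ge\tfrac32n^2-2K|n|.
$$

Since $s\ge0$,

$$
|m|=\frac{|n|\langle n\rangle^s}{\langle n_1\rangle^s\langle n_2\rangle^s}\le|n|\lesssim\langle\Omega\rangle^{1/2}.
$$

### The cubic term

Let $U_1,U_2,U_3$ be obtained from $u_1,\overline{u_2},u_3$ by replacing each Fourier transform by its modulus times $\langle n\rangle^k$. Since $k\ge0$, Lemma 1 and Hölder's inequality give

$$
\|u_1\overline{u_2}u_3\|_{Z^k_{-n^2}}
\lesssim\|U_1U_2U_3\|_{Z_{-n^2}}
\lesssim\prod_j\|U_j\|_{L^4}
\lesssim\prod_j\|\langle\partial_x\rangle^ku_j\|_{-n^2,\,2/5}.
$$

### The combined estimate

Proposition 5 applies to all three quadratic terms. In its conclusion, and in the cubic estimate, every product contains a norm with exponent $2/5$. By Lemma 2, multiplying the inputs by $\psi_T$ therefore gains a factor $T^{1/10}$.

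Let $D_\nu(\rho)$ be the closed ball of radius $\rho$ in $\mathcal X_\nu$. By multilinearity, for $0<T\le1$ and $z,z'\in D_\nu(\rho)$,

$$
\|\mathcal N(\psi_Tz)-\mathcal N(\psi_Tz')\|_{\mathcal Z_\mu}
\lesssim T^{1/10}(\rho+\rho^2)\|z-z'\|_{\mathcal X_\nu}. \tag{4}
$$

## 5. Proof of the theorem

For now, regard $\mu\in[-K,K]$ as a parameter independent of $z_0$. Put $\mathcal S_\mu=(S_{-n^2},S_{a_\mu})$ and

$$
\Phi z(t)=\psi(t)\Big(\mathcal S_\mu(t)z_0+\int_0^t\mathcal S_\mu(t-t')\,\mathcal N(\psi_Tz)(t')\,dt'\Big).
$$

The second component is real because $a_\mu$ is odd. By Lemma 3 and (4), there are a constant $C_0$, independent of $K$ and $\rho$, and a time $T_0(K,\rho)\in(0,1]$ such that

$$
\|\Phi0\|_{\mathcal X_\mu}\le C_0\|z_0\|_{\mathcal H},\qquad
\|\Phi z-\Phi z'\|_{\mathcal X_\mu}\le\tfrac12\|z-z'\|_{\mathcal X_\nu} \tag{5}
$$

whenever $T\le T_0(K,\rho)$, $|\nu|\le K$ and $z,z'\in D_\nu(\rho)$.

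If also $\rho\ge2C_0\|z_0\|_{\mathcal H}$, then $\Phi$ maps each such $D_\nu(\rho)$ into $D_\mu(\rho)$, and it is a contraction of $D_\mu(\rho)$.

**Existence.** Given $R$, take $K\ge1$ bounding the mean of $v_0$ on $B_R$. Set $\rho=2C_0R$ and $T=T_0(K,\rho)$. For $z_0\in B_R$ and $|\mu|\le K$, let $z[z_0,\mu]\in D_\mu(\rho)$ be the fixed point. It solves (3) on $[-T,T]$, so it solves (1) when $\mu$ is the mean of $v_0$. The last assertion of (a) is Lemma 2.

**Uniqueness.** Suppose that $z\in\mathcal X_\nu$ and $z'\in\mathcal X_{\nu'}$ solve (1) on $[0,T']$ with data $z_0$. Let $\mu$ be the mean of $v_0$. For this argument, choose

$$
K\ge\max(1,|\mu|,|\nu|,|\nu'|),\qquad
\rho\ge\max\big(2C_0\|z_0\|_{\mathcal H},\|z\|_{\mathcal X_\nu},\|z'\|_{\mathcal X_{\nu'}}\big),
$$

and define $\Phi$ using the time $\delta=\min(T',T_0(K,\rho))$ in place of $T$.

The values of $\Phi y$ on $[0,\delta]$ depend only on those of $y$ on $[0,\delta]$. By Duhamel's formula, every iterate $\Phi^jz$ therefore equals $z$ on $[0,\delta]$. For $j\ge1$ these iterates lie in $D_\mu(\rho)$, and they converge to the fixed point. So $z$ equals the fixed point on $[0,\delta]$, and the same is true of $z'$.

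By continuity, there is a largest $t_*\le T'$ such that $z=z'$ on $[0,t_*]$. The spaces are invariant under time translation, so if $t_*<T'$ we could repeat the argument from $t_*$. Hence $t_*=T'$, which proves (b).

**Dependence on the data.** Return to the parameters used for existence. Subtracting the fixed point equations and using (5) gives

$$
\|z[z_0,\mu]-z[z_0',\mu]\|_{\mathcal X_\mu}\le2C_0\|z_0-z_0'\|_{\mathcal H}. \tag{6}
$$

Since $\mathcal X_\mu\subset C_b(\mathbb R;\mathcal H)$ uniformly in $\mu$, this is the Lipschitz assertion.

Suppose next that $z_0$ is a trigonometric polynomial. Each iterate $\Phi^j0$ is then a trigonometric polynomial in $x$. Its degree is bounded independently of $\mu$, and its coefficients are continuous in $(t,\mu)$. By (5), these iterates converge in $C([0,T];\mathcal H)$ uniformly in $\mu$. Thus $\mu\mapsto z[z_0,\mu]$ is continuous into that space.

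By density and (6), $z[z_0,\mu]$ is jointly continuous on $B_R\times[-K,K]$. The mean of $v_0$ depends continuously on $z_0$, so (c) follows. ∎

## 6. Why the mean must appear in the statement

This section is not used in the proof of the theorem.

**Proposition 6.** Assume (2).

1. For no $T>0$ is the solution map uniformly continuous from a neighbourhood of $0$ in $\mathcal H$ to $C([0,T];\mathcal H)$. In particular, it is not locally Lipschitz.
2. Suppose that $u_0=0$ and that $v_0\in H^s\setminus H^{s+1/2}$ has mean $\mu\ne0$. Then no solution with these data, on any interval $[0,T]$, is the restriction of an element of $\mathcal X_0$.

*Proof.* In both parts we may decrease $T$. For data $(0,w_0)$ with $w_0$ of mean zero, the fixed point has the form $(0,w)$, where $w$ solves KdV. By Galilean invariance, the solution with data $(0,\mu+w_0)$ is

$$
\big(0,\ \mu+w(t,x-\mu t)\big). \tag{7}
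$$

Indeed, (7) solves (1) and is the restriction of $(0,\mu\psi(t)+w(t,x-\mu t))\in\mathcal X_\mu$.

*Part 1.* Take $w_0=\varepsilon\langle N\rangle^{-s}\cos Nx$. By (6), the fixed point has norm $O(\varepsilon)$. Lemma 3 and (4) then give

$$
w(T)=\varepsilon\langle N\rangle^{-s}\cos(Nx+N^3T)+O_{H^s}(\varepsilon^2),
$$

uniformly in $N$. Choose $\mu=\pi/(NT)$. At time $T$, the translation in (7) reverses the sign of the cosine. For small fixed $\varepsilon$, the solutions with data $(0,w_0)$ and $(0,\mu+w_0)$ are therefore at distance $\gtrsim\varepsilon$. The distance between their data tends to $0$ as $N\to\infty$.

*Part 2.* By (b), such a solution $(u,v)$ would equal (7) with $w_0=Pv_0$. Take a nonzero $\chi\in C_c^\infty(0,T)$. Lemma 2 gives $\chi v\in X^s_{a_0}\cap X^s_{a_\mu}$. Since

$$
|\mu n|\le|\tau-a_0(n)|+|\tau-a_\mu(n)|,
$$

we obtain $\chi v\in L^2_tH^{s+1/2}_x$. Hence $w(t_0)\in H^{s+1/2}$ for some $t_0\in(0,T)$.

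We now use the global theory of periodic KdV [2, 3]: for every $\theta\ge0$, real mean-zero $H^\theta$ data generate a solution in $C(\mathbb R;H^\theta)$ that belongs to $X^\theta_{a_0}$ locally in time. Apply this at time $t_0$ with $\theta=s+\frac12$. By (b) and the KdV symmetry $(t,x)\mapsto(-t,-x)$, that solution equals $w$ on $[0,t_0]$. Thus $w_0\in H^{s+1/2}$, a contradiction. ∎
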